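\documentclass[11pt,a4paper]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\P{{\mathbb{P}}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\dd{\mathrm{d}}
\def\XX{{\mathcal{X}}}
\def\EE{{\mathcal{E}}}
\def\uu{{\mathfrak u}}
\def\br{{\mathfrak b}}
\def\tZ{\widetilde{Z}}
\def\tod{{~\stackrel{d}{\to}~}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}[1][] {\noindent {\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}

\begin{document}

\title{A short proof of the universal break law\\ for chains of Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite chain of Brownian particles with a convex nearest neighbour potential is slowly stretched until one of its links reaches a given length. Aurzada, Betz, and Lifshits found the limit laws of the time and the position of this break in the intermediate pulling regime, and showed that the potential enters them only through its curvature at the break distance.

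We give a short proof of their theorem under the same assumptions. It does not use the previously known quadratic case, nor any result on suprema of Gaussian processes. It rests on a variational estimate for one Dirichlet eigenvalue and on one differential inequality. It also shows that the break times of the different links are asymptotically independent.
\end{abstract}

\section{Introduction}

A chain of Brownian particles that is held at one end and pulled at the other is a basic model for the rupture of a molecule under load. Two mechanisms compete in it: the pulling lengthens all links steadily, and the noise occasionally makes one link much longer than the others. One wants to know when the first link fails, and which link it is.

Fix an integer $d\ge 2$ and a potential $U$. The positions $\XX^0_t,\dots,\XX^d_t$ of the particles obey
\begin{equation}\label{eqn:model}
\begin{cases}
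\XX^i_0=i, & i=0,\dots,d;\\
\XX^0_t=0,\quad \XX^d_t=d+\eps t, & t\ge 0;\\
\dd\XX^i_t=\big(U'(\XX^{i+1}_t-\XX^i_t)-U'(\XX^i_t-\XX^{i-1}_t)\big)\dd t+\sigma\,\dd B^i_t, & i=1,\dots,d-1,
\end{cases}
\end{equation}
where $B=(B^1,\dots,B^{d-1})$ is a standard Brownian motion and $\eps,\sigma>0$ are small. Given a break distance $\br>1$, put
\[
\tau^i:=\inf\{t\ge0:\XX^i_t-\XX^{i-1}_t=\br\},\quad i=1,\dots,d,\qquad \tau:=\min_{1\le i\le d}\tau^i .
\]
If the solution explodes before the $i$-th link reaches length $\br$, we set $\tau^i:=\infty$. The average link length $q_t:=1+\eps t/d$ equals $\br$ at the time $t_\ast:=d(\br-1)/\eps$.

The rigorous study of \eqref{eqn:model} goes back to Allman and Betz \cite{AB}, who considered one mobile particle; see \cite{ABH} for a break at an inflection point of $U$. Aurzada, Betz, and Lifshits treated chains of any length with quadratic $U$ in \cite{ABL1,ABL2}. In the intermediate pulling regime they obtained a Gumbel law for the break time, by means of Pickands' asymptotics \cite{Pi}, a decomposition into time blocks, and mixing inequalities. In \cite{ABL3} they transferred this law to non-linear forces. The transfer takes the quadratic case as an input. It passes through a second Gaussian process with time-dependent coefficients, which is controlled by Dudley's entropy bound and Gaussian concentration.

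Here we prove the main theorem of \cite{ABL3} from the beginning, with the quadratic case included. The idea is to use reversibility. The fluctuations of the chain are close to a stationary reversible Ornstein--Uhlenbeck process, and a break is an exit of this process from a slowly shrinking polyhedron. If the polyhedron is frozen, the killed semigroup is self-adjoint, and it maps the constant function almost to a constant in $L^2$. This property is stable under composition. We may therefore freeze the polyhedron on finitely many adjacent time intervals and multiply the survival probabilities. No gaps between the intervals and no decoupling are needed.

The ingredients have well-known ancestors. The approximation of rare hitting times of a reversible process by an exponential law, with the Dirichlet eigenvalue as its rate, is classical; see Aldous and Brown \cite{AlBr}. We bound this eigenvalue from above by a test function and from below by a test vector field, as one does with capacities in the potential-theoretic approach to metastability \cite{BdH}. For a half-space the resulting rate is that of Pickands \cite{Pi}, and for general gradient diffusions in smooth bounded domains the sharp asymptotics of the eigenvalue can be found in Nectoux \cite{Ne}. Finally, we drive the chain and its linearization by the same noise, as in \cite{ABL3} and in the sample path method of Berglund and Gentz \cite{BG}. No theorem from these works is used below. Apart from basic facts about stochastic differential equations and the spectral theorem, we need only two textbook results, stated in Section~\ref{sec:proofOU}.

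\section{Main result}

We keep the hypotheses and the constants of \cite{ABL3}.

\medskip
\noindent{\bf Assumption P.} $U\in C^3(\R)$, and $U''>0$ on $[1,\br]$.
\medskip

\noindent All limits as $\eps,\sigma\to0$ are taken in the intermediate regime
\begin{equation}\label{eqn:regime}
\sigma/\eps\to\infty,\qquad \sigma^2|\ln\eps|^3\to0 .
\end{equation}
Put $\uu:=U''(\br)$ and
\[
\begin{array}{l}
v^2:=\frac{d-1}{2d},\qquad \gamma:=\sqrt2\,dv,\qquad b:=\frac{\sqrt2}{dv},\\[2mm]
A_1:=A_d:=\frac{d}{d-1},\qquad A_i:=\frac{2d}{d-1}\quad(1<i<d),\\[2mm]
a_i:=\frac{dvA_i}{\sqrt{2\pi}}\quad(1\le i\le d),\qquad a_0:=\sum_{i=1}^d a_i=\frac{2vd^2}{\sqrt{2\pi}} .
\end{array}
\]
With the convention $\tau^0:=\tau$, the normalized break times are
\[
\Theta_i:=\frac{\sqrt{\uu}\,\eps}{\sigma}\sqrt{\ln(\sigma/\eps)}
\left(t_\ast-\gamma\frac{\sigma}{\sqrt{\uu}\,\eps}\sqrt{\ln(\sigma/\eps)}-\tau^i\right),\qquad i=0,\dots,d .
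\]

\begin{thm}\label{thm:main}
Let Assumption {\rm P} and \eqref{eqn:regime} hold. Then, as $\eps,\sigma\to0$, we have $\Theta_i\tod\chi_i$ for $i=0,\dots,d$, where
\[
\P(\chi_i\le r)=\exp\big(-\sqrt{\uu}\,a_i\,e^{-br}\big),\qquad r\in\R,
\]
and
\begin{equation}\label{eqn:positions}
\P(\tau=\tau^i)\to
\begin{cases}
\frac1{d-1}, & 1<i<d;\\
\frac1{2(d-1)}, & i\in\{1,d\}.
\end{cases}
\end{equation}
Moreover, $(\Theta_1,\dots,\Theta_d)\tod(\chi_1,\dots,\chi_d)$ with independent $\chi_1,\dots,\chi_d$.
\end{thm}

{\bf Remark.} Without its last sentence, this is Theorem 1 of \cite{ABL3}. We prove the last sentence, and the other assertions follow from it in a few lines.

\medskip
The probabilistic part of the proof is an exit estimate for a fixed polyhedron. Let $H$ be a finite-dimensional Euclidean space with standard Gaussian measure $\mu$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the scalar product and the norm of $H$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those of $L^2(\mu)$. Let $M$ be a symmetric positive definite operator on $H$, let $W$ be a standard Brownian motion in $H$, and let $\xi$ be the stationary solution of
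\begin{equation}\label{eqn:OU}
\dd\xi_t=-M\xi_t\,\dd t+\sqrt{2M}\,\dd W_t .
\end{equation}
Each $\xi_t$ has law $\mu$. Fix unit vectors $n_1,\dots,n_d\in H$ with $\langle n_i,n_j\rangle\le0$ for $i\ne j$, and put
\[
p_i(y):=\langle y,n_i\rangle,\qquad \alpha_i:=\langle Mn_i,n_i\rangle,\qquad \varphi(x):=e^{-x^2/2}/\sqrt{2\pi}.
\]
For $I\subseteq\{1,\dots,d\}$ and $h>0$ define
\[
D=D(I,h):=\{y\in H: p_i(y)<h\text{ for all }i\in I\},\qquad \Lambda:=h\varphi(h)\sum_{i\in I}\alpha_i .
\]
The killed semigroup
\[
P_tf(y):=\E\big[f(\xi_t)\,\mathbf 1\{\xi_{t'}\in D\text{ for all }t'\in[0,t]\}\ \big|\ \xi_0=y\big]
\]
consists of contractions of $L^2(\mu)$, because $\mu$ is invariant for \eqref{eqn:OU}.

\begin{thm}\label{thm:OU}
{\rm(a)} For all $h>0$ and $t\ge 0$,
\[
\P\big(\xi_{t'}\notin D\text{ for some }t'\in[0,t]\big)\le 2d\,e^{-h^2/2}+\Lambda t .
\]
{\rm(b)} If $I$ is fixed, $h\to\infty$, and $t=t_h$ satisfies $\Lambda t\to\kappa\in[0,\infty)$, then $\|P_t1-e^{-\kappa}\|\to0$.
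\end{thm}

In Section~\ref{sec:scaling} we rescale the chain and identify the process $\xi$ that belongs to it. Section~\ref{sec:break} states a comparison between the two and derives Theorem~\ref{thm:main}. Theorem~\ref{thm:OU} and the comparison are proved in Section~\ref{sec:technical}.

\section{Scaling of the model}\label{sec:scaling}

Positive constants $c,C,c_1,C_1$ depend only on $d$, $U$, and $\br$; the values of $c$ and $C$ may change from line to line. The word ``eventually'' refers to the limit \eqref{eqn:regime}, and never depends on the sample point.

{\sl Step 1. Space and time.} Put
\[
\ell:=\sqrt{2\ln(\sigma/\eps)},\qquad s:=\frac{v\sigma}{\sqrt\uu},\qquad
\eta:=\frac{\eps}{ds}=\frac{\sqrt\uu}{dv}\,e^{-\ell^2/2}.
\]
Since $\ell^2\le2|\ln\eps|$ eventually, \eqref{eqn:regime} gives
\begin{equation}\label{eqn:small}
\ell\to\infty,\qquad \sigma\ell^3\to0,\qquad \ell\eta\to0 .
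\end{equation}
We measure the excess length of the links, and the room left before a break, in units of $s$:
\[
Y^i_t:=\frac{\XX^i_t-\XX^{i-1}_t-q_t}{s},\qquad h_t:=\frac{\br-q_t}{s}=\eta\,(t_\ast-t).
\]
Thus $\tau^i$ is the first time at which $Y^i_t=h_t$. Define a decreasing clock $x_t$, with inverse function $t(x)$, by
\begin{equation}\label{eqn:clock}
h_t=\ell+x_t/\ell .
\end{equation}
One unit of this clock lasts for the time $1/(\ell\eta)$. As $\sigma h_0$ is a positive constant and $\sigma\ell\to0$, for each fixed $x$ we eventually have $0<t(x)<t_\ast$. Inserting the definitions gives $b\,\Theta_i=\ell\eta(t_\ast-\ell/\eta-\tau^i)=x_{\tau^i}$. Hence
\begin{equation}\label{eqn:events}
\{b\,\Theta_i<r\}=\{\tau^i>t(r)\}.
\end{equation}

{\sl Step 2. The equation.} Define $G:\R^{d-1}\to\R^d$ by $(Gz)^i:=z^i-z^{i-1}$, where $z^0:=z^d:=0$. This map is injective, its range is $H:=\{y\in\R^d:\sum_iy^i=0\}$, and $(G^\top y)^i=y^i-y^{i+1}$. Put $Z^i_t:=(\XX^i_t-iq_t)/s$ for $1\le i\le d-1$. Then $Y=GZ$, $Z_0=0$, and \eqref{eqn:model} becomes
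\begin{equation}\label{eqn:Z}
\dd Z_t=-G^\top F_t(Y_t)\,\dd t-\eta\nu\,\dd t+\frac\sigma s\,\dd B_t,
\end{equation}
where $\nu:=(1,2,\dots,d-1)^\top$ and $F_t(y)^i:=\big(U'(q_t+sy^i)-U'(q_t)\big)/s$.

{\sl Step 3. The linear process.} Let $\tZ$ be the stationary solution of
\begin{equation}\label{eqn:tZ}
\dd\tZ_t=-\uu\,G^\top V_t\,\dd t+\frac\sigma s\,\dd B_t,\qquad V_t:=G\tZ_t,
\end{equation}
with the same $B$ and with $\tZ_0$ independent of $B$. The process $\xi:=\sqrt2\,vV$ lives in $H$ and satisfies
\[
\dd\xi_t=-\uu\,GG^\top\xi_t\,\dd t+\sqrt{2\uu}\,G\,\dd B_t .
\]
So it is the stationary solution of \eqref{eqn:OU} for $M:=\uu\,GG^\top$, which is positive definite on $H$. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$ and
\[
n_i:=\frac1{\sqrt2\,v}\Big(e_i-\frac1d\sum_{j=1}^de_j\Big)\in H .
\]
Then $|n_i|=1$, $\langle n_i,n_j\rangle=-1/(d-1)$ for $i\neq j$, and
\[
p_i(\xi_t)=V^i_t,\qquad \alpha_i=\frac{\uu\,|G^\top e_i|^2}{2v^2}=\uu A_i .
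\]
Thus Theorem~\ref{thm:OU} applies to the coordinates of $V$. For fixed $x\in\R$ and $h=\ell+x/\ell$, the exit rate per unit of the clock satisfies
\begin{equation}\label{eqn:rate}
\frac{\alpha_i\,h\varphi(h)}{\ell\eta}\ \to\ \frac{\uu A_i}{\sqrt{2\pi}}\cdot\frac{dv}{\sqrt\uu}\,e^{-x}=\sqrt\uu\,a_i\,e^{-x}.
\end{equation}

\section{Break times for the non-linear system}\label{sec:break}

For an integer $R\ge1$ consider the event
\[
\Omega_R:=\Big\{V^i_t<\sqrt{\ell^2+\max(x_t,R)}\ \text{ for all $i$ and all }t\in[0,t(-R)]\Big\}.
\]
It will exclude early breaks and, at the same time, control the non-linearity.

\begin{lem}\label{lem:envelope}
For every $R$, eventually $\P(\Omega_R^c)\le Ce^{-R/4}$.
\end{lem}

\begin{prop}\label{prop:compare}
There is a deterministic $\delta=\delta(\eps,\sigma)\to0$ with the following property. For every $R$, eventually, on $\Omega_R$ the solution of \eqref{eqn:model} does not explode up to time $t(-R)$, and
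\[
|Y_t-V_t|\le\delta\,(1+|x_t|)/\ell,\qquad t\in[0,t(-R)].
\]
\end{prop}

These are proved in Sections~\ref{sec:envelope} and~\ref{sec:compare}.

\medskip
\begin{proof}[ of Theorem~\ref{thm:main}]
Fix rational numbers $r_1,\dots,r_d$ and put
\[
E:=\{\tau^i>t(r_i)\text{ for }i=1,\dots,d\}.
\]
By \eqref{eqn:events}, the joint convergence follows once we show that
\begin{equation}\label{eqn:goal}
\P(E)\to\exp\Big(-\sqrt\uu\sum_{i=1}^da_ie^{-r_i}\Big).
\end{equation}
Fix an integer $R>\max_i|r_i|$, and a mesh $\theta>0$ such that $R$ and all $r_i$ belong to $\theta\mathbb Z$.

{\sl Step 1. No early break.} If $0\le t\le t(R)$, then $x_t\ge R\ge1$. By Proposition~\ref{prop:compare}, eventually on $\Omega_R$ we have, for all such $t$ and all $i$,
\[
Y^i_t<\sqrt{\ell^2+x_t}+\frac{2\delta x_t}\ell\le\ell+\Big(\frac12+2\delta\Big)\frac{x_t}\ell<h_t .
\]
So no link breaks up to time $t(R)$.

{\sl Step 2. Freezing the boundary.} For $x$ in the finite set $\Gamma:=\theta\mathbb Z\cap[-R,R)$ put
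\[
T_x:=[t(x+\theta),t(x)],\qquad I_x:=\{i:r_i\le x\}.
\]
The intervals $T_x$ with $x\ge r_i$ make up $[t(R),t(r_i)]$. For $\beta\in\R$ let
\[
E_\beta:=\{V^i_t<\ell+(x+\beta)/\ell\ \text{ for all }x\in\Gamma,\ i\in I_x,\ t\in T_x\}.
\]
On $T_x$ we have $\ell+x/\ell\le h_t\le\ell+(x+\theta)/\ell$. By Proposition~\ref{prop:compare}, eventually on $\Omega_R$ we also have $|Y_t-V_t|\le\theta/\ell$ on all these intervals. Together with Step 1 this gives $E_{-\theta}\cap\Omega_R\subseteq E$ and $E\cap\Omega_R\subseteq E_{2\theta}$. By Lemma~\ref{lem:envelope}, eventually
\begin{equation}\label{eqn:sandwich}
\P(E_{-\theta})-Ce^{-R/4}\le\P(E)\le\P(E_{2\theta})+Ce^{-R/4}.
\end{equation}

{\sl Step 3. Multiplying the survival probabilities.} Let $Q_x$ be the killed semigroup of the domain $D(I_x,\ell+(x+\beta)/\ell)$, taken at the time $\theta/(\ell\eta)$, which is the length of $T_x$. Stationarity and the Markov property give
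\[
\P(E_\beta)=\big(1,\,Q_{R-\theta}\,Q_{R-2\theta}\cdots Q_{-R}\,1\big).
\]
By \eqref{eqn:rate} and Theorem~\ref{thm:OU}(b),
\[
\|Q_x1-e^{-\kappa_x}\|\to0,\qquad \kappa_x:=\theta\,e^{-x-\beta}\sqrt\uu\sum_{i\in I_x}a_i .
\]
The $Q_x$ are contractions and their number is fixed. Applying them one after another, we obtain
\[
\P(E_\beta)\to\prod_{x\in\Gamma}e^{-\kappa_x}
=\exp\Big(-e^{-\beta}\sqrt\uu\sum_{i=1}^da_i\sum_{x\in\Gamma,\ x\ge r_i}\theta e^{-x}\Big).
\]
As $\theta\to0$, the inner sum tends to $e^{-r_i}-e^{-R}$. In \eqref{eqn:sandwich} we let first $\eps,\sigma\to0$, then $\theta\to0$, and then $R\to\infty$. This proves \eqref{eqn:goal}.

{\sl Step 4. The first break.} We have $\Theta_0=\max_{1\le i\le d}\Theta_i$ and $\{\tau=\tau^i\}=\{\Theta_i=\Theta_0\}$. The variables $e^{-b\chi_i}$, $1\le i\le d$, are independent and exponential with rates $\sqrt\uu\,a_i$. Their minimum is exponential with rate $\sqrt\uu\,a_0$, so $\Theta_0\tod\chi_0$. The minimum is almost surely attained at a single index, and this index equals $i$ with probability $a_i/a_0=A_i/(2d)$. The continuous mapping theorem now gives \eqref{eqn:positions}.
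\end{proof}

\section{Auxiliary technical results}\label{sec:technical}

\subsection{Proof of Theorem~\ref{thm:OU}}\label{sec:proofOU}

The case $I=\emptyset$ is trivial, so let $I\neq\emptyset$ and $\alpha:=\sum_{i\in I}\alpha_i$. In this subsection, constants depend only on $M$ and $d$. The process \eqref{eqn:OU} is reversible with respect to $\mu$, with Dirichlet form
\[
\EE(f):=\int\langle M\nabla f,\nabla f\rangle\,\dd\mu .
\]
We use the following two standard facts.
\begin{itemize}
\item[(i)] On $L^2(D,\mu)$, the killed semigroup $(P_t)$ is the self-adjoint semigroup associated with the closure of the form $\EE$ on $C_c^\infty(D)$; see \cite[Theorems 4.4.2 and 4.4.3]{FOT}.
\item[(ii)] The Gaussian Poincar\'e inequality: $\|g-\int g\,\dd\mu\|^2\le\int|\nabla g|^2\,\dd\mu$ for $g\in C_c^\infty(H)$; see \cite[Proposition 4.1.1]{BGL}.
\end{itemize}
A bounded Lipschitz function $f\ge0$ that vanishes outside $D$ belongs to the domain of the closed form in (i). Indeed, one approximates it by $(f-1/n)_+$, cuts off at infinity, and mollifies. For such $f\neq0$, the spectral theorem and Jensen's inequality give
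\begin{equation}\label{eqn:spectral}
(f,P_tf)\ge\|f\|^2\exp\big(-t\,\EE(f)/\|f\|^2\big),\qquad \|P_t1\|\le e^{-\lambda t},
\end{equation}
where $\lambda:=\inf\{\EE(g):g\in C_c^\infty(D),\ \|g\|=1\}$.

\medskip
{\it Step 1: A test function.} Let
\[
f(y):=\min_{i\in I}\big(1-e^{h(p_i(y)-h)}\big)_+ .
\]
Since $1-f^2\le2\sum_{i\in I}e^{h(p_i-h)}$, we have $1-\|f\|^2\le2d\,e^{-h^2/2}$. Almost everywhere, $\nabla f$ is the gradient of one of the functions under the minimum. Using $\varphi(x)\le\varphi(h)e^{-h(x-h)}$, we get
\[
\EE(f)\le\alpha\int_{-\infty}^hh^2e^{2h(x-h)}\varphi(x)\,\dd x\le\alpha\,h\varphi(h)=\Lambda .
\]
As $0\le f\le1$, it follows from \eqref{eqn:spectral} that
\begin{equation}\label{eqn:survive}
(1,P_t1)\ge\|f\|^2\exp\big(-\Lambda t/\|f\|^2\big)\ge\|f\|^2-\Lambda t .
\end{equation}
The left-hand side is the probability that $\xi$ stays in $D$ during $[0,t]$. This proves (a).

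\medskip
{\it Step 2: Reduction of {\rm(b)} to an eigenvalue bound.} We claim that
\begin{equation}\label{eqn:eigen}
\lambda\ge(1-o(1))\,\Lambda,\qquad h\to\infty .
\end{equation}
Given this, \eqref{eqn:spectral} yields $\limsup\|P_t1\|\le e^{-\kappa}$, while \eqref{eqn:survive} and $\|f\|\to1$ yield $\liminf\,(1,P_t1)\ge e^{-\kappa}$. Therefore
\[
\|P_t1-e^{-\kappa}\|^2=\|P_t1\|^2-2e^{-\kappa}(1,P_t1)+e^{-2\kappa}\to0,
\]
which is (b).

To prove \eqref{eqn:eigen}, it suffices to consider $g_0\in C_c^\infty(D)$ with $\|g_0\|=1$ and $\EE(g_0)\le\Lambda$. All error terms below are uniform in $g_0$. By (ii), the variance of $g_0$ is at most $C\Lambda=o(1)$. Hence $|\int g_0\,\dd\mu|\to1$ and $\|\,|g_0|-1\|\to0$. The function $g:=\min(|g_0|,1)$ is Lipschitz, vanishes outside $D$, and satisfies
\[
0\le g\le1,\qquad \|g-1\|\to0,\qquad \EE(g)\le\EE(g_0)\le\Lambda .
\]
It remains to show that $\EE(g)\ge(1-o(1))\Lambda$.

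\medskip
{\it Step 3: The function $g$ drops only near the faces.} Put $k:=h-h^{-1/2}$, so that $h^2-k^2=2\sqrt h-1/h$. For $i\in I$, let $\mu_i$ be the standard Gaussian measure on $n_i^\perp$, and let
\[
g_i(x):=\int g(xn_i+z)\,\mu_i(\dd z),\qquad x\in\R .
\]
Then $g_i(h)=0$, and $\int(g_i')^2\varphi\,\dd x\le\int|\nabla g|^2\dd\mu\le C\Lambda$. Since $\int(1-g_i)\varphi\,\dd x\to0$, there is a point $x'\in[0,1]$ with $g_i(x')=1-o(1)$. By the Cauchy--Schwarz inequality,
\[
|g_i(k)-g_i(x')|^2\le C\Lambda\int_0^k\frac{\dd x}{\varphi(x)}\le Ch^2\,\frac{\varphi(h)}{\varphi(k)}\le Ch^2e^{-\sqrt h}\to0 .
\]
Thus $g_i(k)\to1$.

\medskip
{\it Step 4: A test vector field.} Let
\[
w:=\mathbf 1_{[k,h]}/\varphi,\qquad J(y):=\sum_{i\in I}w(p_i(y))\,n_i .
\]
Write $Mn_i=\alpha_in_i+m_i$ with $m_i\perp n_i$. Gaussian integration by parts in the direction $m_i$ gives
\begin{align*}
\int w(p_i)\,\langle Mn_i,\nabla g\rangle\,\dd\mu
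&=\alpha_i\int_k^hg_i'(x)\,\dd x+\int_k^h\!\!\int\langle m_i,z\rangle\,g(xn_i+z)\,\mu_i(\dd z)\,\dd x\\
&=-\alpha_i\,g_i(k)+O(h-k),
\end{align*}
because $0\le g\le1$. Summing over $i\in I$ and using Step 3, we obtain
\begin{equation}\label{eqn:flux}
\int\langle MJ,\nabla g\rangle\,\dd\mu=-\alpha+o(1).
\end{equation}
Next we bound the energy of $J$. For the diagonal terms, $(1/\varphi)'=x/\varphi$ gives
\[
\int w(p_i)^2\,\dd\mu=\int_k^h\frac{\dd x}{\varphi(x)}\le\frac1{k\varphi(h)} .
\]
For $i\ne j$, the centred Gaussian variable $p_i+p_j$ has variance at most $2$, so
\[
\int w(p_i)w(p_j)\,\dd\mu\le\frac{\mu(p_i+p_j\ge2k)}{\varphi(h)^2}\le2\pi e^{h^2-k^2}\le2\pi e^{2\sqrt h}=o\Big(\frac1{h\varphi(h)}\Big).
\]
Hence $\int\langle MJ,J\rangle\,\dd\mu\le(1+o(1))\,\alpha/(h\varphi(h))$. By \eqref{eqn:flux} and the Cauchy--Schwarz inequality,
\[
\EE(g)\ge\frac{\big(\int\langle MJ,\nabla g\rangle\,\dd\mu\big)^2}{\int\langle MJ,J\rangle\,\dd\mu}\ge(1-o(1))\,\alpha\,h\varphi(h).
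\]
This proves \eqref{eqn:eigen}, and with it Theorem~\ref{thm:OU}. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:envelope}}\label{sec:envelope}

Cover $[0,t(-R)]$ by the intervals $[t(j+1),t(j)]\cap[0,\infty)$ with integers $j\ge-R$. The $j$-th interval has length at most $1/(\ell\eta)$, and on it $\max(x_t,R)\ge m:=\max(j,R)$. Apply Theorem~\ref{thm:OU}(a) with $I=\{1,\dots,d\}$ and $h=\sqrt{\ell^2+m}$. Since $e^{-h^2/2}=C\eta\,e^{-m/2}$, the condition defining $\Omega_R$ fails on this interval with probability at most
\[
C\Big(1+\frac h{\ell\eta}\Big)\eta\,e^{-m/2}\le C\sqrt m\,e^{-m/2},
\]
provided that $\ell\ge1$ and $\eta\le1$. The sum of these bounds over $j\ge-R$ is at most $Ce^{-R/4}$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:compare}}\label{sec:compare}

We argue pathwise on $\Omega_R$, for $t\in[0,t(-R)]$. Choose a compact interval $K$ that contains $[1,\br]$ in its interior and on which $U''\ge c$. Put
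\[
\rho_t:=\sigma h_t\sqrt{\ell h_t}+\eta .
\]

{\it Step 1: The linearization error.} By \eqref{eqn:clock}, $\ell h_t=\ell^2+x_t$. Once $\ell^2\ge3R$, this gives $h_t\ge\ell/2$ and $\ell^2+\max(x_t,R)\le2\ell h_t$. The coordinates of $V_t$ sum to zero, so the one-sided bounds defining $\Omega_R$ imply
\begin{equation}\label{eqn:Vbound}
|V_t|\le C\sqrt{\ell h_t}\le Ch_t .
\end{equation}
Since $\sigma h_t\le\sigma h_0\le C$, we get, uniformly in $t$,
\begin{equation}\label{eqn:inK}
s|V_t|+s\rho_t\le C\big(\sqrt{\sigma\ell}+\eps\big)\to0 .
\end{equation}
In particular, eventually $q_t+sV^i_t\in K$ for all $i$ and $t$. By the mean value theorem, $F_t(V_t)^i=U''(y)V^i_t$ for some $y\in K$ with $|y-\br|\le sh_t+s|V_t|$. As $U''$ is Lipschitz on $K$, \eqref{eqn:Vbound} yields
\begin{equation}\label{eqn:linerror}
|F_t(V_t)-\uu V_t|\le C\sigma h_t\sqrt{\ell h_t}.
\end{equation}

{\it Step 2: A differential inequality.} The noise cancels in $\Delta:=Z-\tZ$, so $\Delta$ is continuously differentiable up to the explosion time. By \eqref{eqn:Z}, \eqref{eqn:tZ}, and \eqref{eqn:linerror},
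\[
\big|\Delta_t'+G^\top\big(F_t(Y_t)-F_t(V_t)\big)\big|\le C_1\rho_t .
\]
After enlarging $C_1$ we also have $|\Delta_0|\le C_1\rho_0$. Indeed, $|\Delta_0|=|\tZ_0|\le C\sqrt{\ell h_0}$ by \eqref{eqn:Vbound}, and $\sigma h_0$ is a positive constant.

Recall that $G\Delta=Y-V$ and that $G$ is injective. Whenever all points $q_t+sY^i_t$ lie in $K$, convexity gives
\[
\big\langle G\Delta_t,\,F_t(Y_t)-F_t(V_t)\big\rangle\ge c\,|G\Delta_t|^2\ge c_1|\Delta_t|^2 .
\]
At such times, if $\Delta_t\ne0$, we therefore have
\begin{equation}\label{eqn:diffineq}
\frac{\dd}{\dd t}|\Delta_t|\le-c_1|\Delta_t|+C_1\rho_t .
\end{equation}
On the other hand, $\rho$ varies slowly: eventually $|\rho_t'|\le\frac32\eta\rho_t/h_t\le c_1\rho_t/2$ for all $t$.

Fix a constant $N>\max(C_1,2C_1/c_1)$. Then $|\Delta_0|<N\rho_0$. Suppose that there is a first time $t\le t(-R)$ with $|\Delta_t|=N\rho_t$. By \eqref{eqn:inK}, eventually this equality forces all $q_t+sY^i_t$ to lie in $K$. So \eqref{eqn:diffineq} applies at this time and gives
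\[
\frac{\dd}{\dd t}\big(|\Delta_t|-N\rho_t\big)\le\Big(C_1-\frac{c_1N}2\Big)\rho_t<0 .
\]
This is impossible for a function that reaches zero from below. Hence $|\Delta_t|<N\rho_t$ throughout, and in particular there is no explosion up to time $t(-R)$.

{\it Step 3: Conclusion.} We have $|x_t|\le\ell h_0\le C\ell/\sigma$, and thus
\[
\ell\,|Y_t-V_t|\le C\ell\rho_t=C\big(\sigma(\ell^2+x_t)^{3/2}+\ell\eta\big)
\le C\big(\sigma\ell^3+\sqrt{\sigma\ell}\,|x_t|+\ell\eta\big).
\]
The proposition follows with $\delta:=C(\sigma\ell^3+\sqrt{\sigma\ell}+\ell\eta)$, which tends to zero by \eqref{eqn:small}. \hfill$\square$

\end{document}
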